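\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\HH{\mathbb H}\def\CP{\mathbb{CP}}
\def\G{\mathrm G_2}\def\Sp{\mathrm{Sp}}\def\SO{\mathrm{SO}}\def\SU{\mathrm{SU}}
\def\fg{\mathfrak g}\def\h{\mathfrak h}\def\m{\mathfrak m}\def\p{\mathfrak p}
\def\fsp{\mathfrak{sp}}\def\fso{\mathfrak{so}}\def\fsu{\mathfrak{su}}
\def\cH{\mathcal H}\def\cQ{\mathcal Q}\def\cW{\mathcal W}\def\cF{\mathcal F}
\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Integrability of deformations of the canonical $\G$-instanton}
\author{Claude}
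\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We determine the moduli space of $\G$-instantons near the canonical connection on the four normal homogeneous nearly $\G$ manifolds. For structure group $\G$ or $\SO(7)$ it is a point on the round sphere and on the Berger space, a $5$-ball on the squashed sphere, and a cone over $\CP^7$ on the Aloff--Wallach space. This decides which of the infinitesimal deformations found by Singhal are integrable. We also compute the infinitesimal deformations of the canonical connection on every squashed $3$-Sasakian $7$-manifold, and prove that those induced by Killing fields are always obstructed.

\tableofcontents

\section{Introduction}

A $\G$-structure $\varphi$ on a $7$-manifold $M$ is nearly parallel when $d\varphi$ is a non-zero constant multiple of $*\varphi$. A connection with curvature $F$ is a \emph{$\G$-instanton} when $F\wedge*\varphi=0$. The tangent bundle of a nearly $\G$ manifold has a unique $\G$-connection with skew torsion, the \emph{canonical connection}, and this is an instanton \cite{HN}.

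Adapting the nearly K\"ahler theory of Charbonneau--Harland \cite{CH}, Singhal \cite{S} computed the infinitesimal deformations of the canonical connection on the four normal homogeneous nearly $\G$ manifolds $G/H$. She integrated a $5$-dimensional subspace on the squashed sphere, by an argument credited to Salamon. She accounted for the copies of $\fg$ in the deformation space by contracting Killing fields with parallel tensors, and asked whether a remaining summand $2\,\fsu(3)$ on the Aloff--Wallach space is integrable. In related work, Ball--Oliveira \cite{BO} studied invariant instantons on Aloff--Wallach spaces, Waldron \cite{W} found the deformations of instantons pulled back from $S^4$ to the round $S^7$, and Ghosh \cite{Gh} computed eigenvalues of a twisted Dirac operator on the squashed sphere. The deformation operator is self-adjoint, so its kernel is also the obstruction space, and the linear theory does not determine the moduli space.

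After fixing conventions in \S\ref{s:prelim}, we give in \S\ref{s:def} a criterion which reduces the non-linear problem to the sign of one quartic form.

In \S\ref{s:sq} we treat all squashed $3$-Sasakian manifolds. This class contains two of the four homogeneous spaces, and inhomogeneous examples with arbitrarily large second Betti number \cite{BGMR}. Theorem \ref{t:linear} expresses the deformation space in terms of the base orbifold. Theorem \ref{t:sq} shows that the anti-self-dual deformations on the base are integrable, and that the deformations induced by Killing fields never are.

In \S\ref{s:hom} we find all instantons near the canonical connection on the four homogeneous spaces, with no symmetry assumption on the instantons (Theorem \ref{t:main}). The summand $2\,\fsu(3)$ is integrable, which answers Singhal's question. The copies of $\fg$ are not. The introduction of \cite{S} calls them genuine on the Berger space and the squashed sphere, but only the linearised equation is verified for them there.

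We do not treat the non-normal homogeneous spaces. On an inhomogeneous squashed $3$-Sasakian manifold we obtain the whole local moduli space only under the hypothesis of Theorem \ref{t:sq}(iii).

\section{Preliminaries}\label{s:prelim}

Manifolds are compact and connected. We normalise integrals by $\int1=1$ and write $(\cdot,\cdot)$ for the $L^2$ product.

\subsection{Nearly parallel $\G$ structures}

Write $\varphi(x,y,z)=\la x\times y,z\ra$. We scale the metric so that the canonical connection $\nabla$ has torsion $-x\times y$. Its Ricci tensor is then $12g$. The metric in \cite{S} is $\frac94$ times ours.

For an endomorphism $\Theta$ put $c(\Theta)=\sum e_i\times\Theta e_i$, where $e_i$ is an orthonormal basis. The map $c$ vanishes on $\fg_2$ and on symmetric endomorphisms, and
\[
c(x\times)=6x,\qquad (x\times)^2=x\otimes x-|x|^2,\qquad \tr\big((x\times)(y\times)(z\times)\big)=3\varphi(x,y,z).
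\]
Since $x\times(y\times z)-\la x,z\ra y+\la x,y\ra z$ is alternating,
\begin{equation}\label{e:cross}
\sum_i e_i\times(\Theta e_i\times y)=2\Theta y-\Theta^ty-(\tr\Theta)y+y\times c(\Theta).
\end{equation}

\subsection{Squashed $3$-Sasakian manifolds}

Let $\R^7=V\oplus N$ with $V=\im\HH$ and $N=\HH$. For $v,v'\in V$ and $n,n'\in N$ set
\[
v\times v'=\im(vv'),\qquad v\times n=nv,\qquad n\times n'=\im(\bar nn').
\]
Sums over $a$ refer to an orthonormal basis $i_a$ of $V$, and sums over $e$ to one of $N$. We often use
\[
\sum_e ehe=-2\bar h,\qquad \sum_e eh\bar e=4\re h,\qquad \sum_e\la peq,p'eq'\ra=4\la p,p'\ra\la q,q'\ra .
\]
We have $\fg_2=\fsp(1)_P\oplus\fsp(1)_Q\oplus\p$, where $(\alpha,\beta)\in\fsp(1)_P\oplus\fsp(1)_Q$ acts by $v\mapsto2\beta\times v$ and $n\mapsto\alpha n-n\beta$. We write $\beta\cdot$ for the action of $\beta\in\fsp(1)_Q$ on any tensor. Under $\fsp(1)_Q$ the three summands of $\fg_2$ have spin $j=0,1,\frac32$.

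The space $\p\subset V\otimes N$ is the kernel of $u\otimes w\mapsto wu$. Let $\pi$ be the orthogonal projection onto it. After multiplying the metric of $\p$ by $3$,
\begin{equation}\label{e:kappa}
\la\pi(u\otimes w),\pi(u'\otimes w')\ra=\la w\,\kappa(u,u'),w'\ra,\qquad \kappa(u,u')=2\la u,u'\ra+u\times u'.
\end{equation}
It follows that
\begin{equation}\label{e:pi}
\sum_a\pi(i_a\otimes wi_a)=0,\qquad \sum_a\pi\big((i_a\times u)\otimes wi_a\big)=\pi(u\otimes w).
\end{equation}

Let $M^7$ be $3$-Sasakian. The quotient $B=M/\Sp(1)$ is an Einstein orbifold with $W^+=0$ \cite{BG}, which we scale so that $\mathrm{Ric}_B=15$. By the Lichnerowicz estimate, the first positive eigenvalue of its Laplacian $\Delta$ is at least $20$. The quaternionic frames of the horizontal distribution form a principal $\Sp(1)_P$-bundle $\mathcal P\to M$, to which the $\Sp(1)$-action lifts. On $\mathcal P$ we have the generators $\alpha^P,\sigma^S$ of the two actions and the standard horizontal fields $n\in N$. The structure equations of $B$ are
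\begin{equation}\label{e:str}
[\alpha^P+\sigma^S,n]=\alpha n-n\sigma,\qquad [n,n']=\tfrac52\big(\rho\im(n'\bar n)\big)^P-\tfrac52(n\times n')^S,
\end{equation}
where $\rho$ is a symmetric endomorphism of trace $3$ whose trace-free part represents $W^-$.

On $\mathcal P\times\Sp(1)$ let $\tau^T$ be the left-invariant fields of the second factor, and put
\[
\beta^Q=\beta^S+\beta^T,\qquad v=-v^S+\tfrac32v^T\quad(v\in V).
\]
Then $\mathcal P\times\Sp(1)\to M$ is a principal $\Sp(1)_P\times\Sp(1)_Q$-bundle, and $V\oplus N$ is a connection on it. By \eqref{e:str}, its torsion is $-x\times y$. The $Q$-part of its curvature is $-\frac32\sum_a\la i_a\cdot x,y\ra i_a$, and the $P$-part is pulled back from $\Lambda^2_-B$. It is therefore the canonical connection of a nearly parallel $\G$-structure. This is the \emph{squashed} structure of \cite{FKMS,GS}.

We regard sections as equivariant functions on $\mathcal P\times\Sp(1)$. They decompose according to their spins $s,\ell,k$ under $S,T,Q$. Those with $\ell=0$ are sections over $B$, and we call them \emph{basic}. Put $\Delta_h=-\sum_e\nabla_e\nabla_e\ge0$. The definition of $v$ and \eqref{e:str} give
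\begin{gather}
-\sum_a\nabla_{i_a}^2=10s(s+1)+15\ell(\ell+1)-6k(k+1),\label{e:vert}\\
\nabla_v\xi=v\cdot\xi,\qquad \sum_e\nabla_e\nabla_{ev}\xi=5v\cdot\xi\qquad\text{for basic }\xi.\label{e:basic}
\end{gather}

The generators of the $\Sp(1)$-action on $M$ form a $3$-dimensional space $\mathcal Y$ of sections $y$ of $V$. They have constant length, $(s,\ell)=(0,1)$, and
\begin{equation}\label{e:y}
\nabla_vy=-3v\times y,\qquad \nabla_ny=0.
\end{equation}
A Killing field $w$ of $B$ lifts to a field $\alpha^P-\frac52u^S+w$ on $\mathcal P$ which commutes with the frame fields. Hence
\begin{equation}\label{e:kill}
\nabla_nw=\alpha n+\tfrac52nu,\quad \nabla_nu=w\times n,\quad \sum_e(\nabla_e\alpha)e=-\tfrac{15}2w,\quad \Delta_hw=15w,\quad \Delta_hu=10u.
\end{equation}
The corresponding Killing field of $M$ is $u+w$.

\section{Deformation theory of instantons}\label{s:def}

\subsection{Infinitesimal deformations}

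Let $A$ be an instanton with compact structure group. For $1$-forms with values in the adjoint bundle put
\[
\curl a=\sum_ie_i\times\nabla_ia,\qquad L=\curl-3,\qquad q(a)(z)=\sum_i[a(e_i),a(z\times e_i)].
\]
Then $A+a$ is an instanton if and only if $La+\frac12q(a)=0$. This expression is the gradient of
\[
\mathrm{CS}(a)=\tfrac12(La,a)+\tfrac16(q(a),a).
\]
The space of infinitesimal deformations is $\cH=\ker L\cap\ker d_A^*$. An element of $\cH$ is \emph{integrable} if it is tangent to a $C^1$ curve of instantons. We write $L^{-1}$ for the inverse of $L$ on $(\ker L)^\perp$, extended by zero. If $La=0$, the Bianchi identity for $A+ta$ shows that $q(a)$ is coclosed.

The Schr\"odinger--Lichnerowicz formula of \cite[\S3]{S} takes the form
\begin{equation}\label{e:W}
\cW:=L(L+7)+d_Ad_A^*=\nabla^*\nabla+12+2\hat F,\qquad (\hat Fa)(z)=\sum_i[F(e_i,z),a(e_i)].
\end{equation}
Indeed, \eqref{e:cross} and the Ricci identity give
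\[
\curl^2=2(-d_Ad_A^*+\curl+12+\hat F)+d_Ad_A^*+\nabla^*\nabla-3\curl .
\]
In particular
\begin{equation}\label{e:inv}
L^{-1}=(L+7)\cW^{-1}\quad\text{on coclosed forms in the image of }\cW.
\end{equation}

\subsection{Obstructions}

We use Kuranishi's method, as in \cite{AHS}, in the Sobolev space $H^4$. For small $b\in\cH$, the implicit function theorem gives a unique small $a(b)\in b+(\ker L)^\perp$ such that $La(b)+\frac12q(a(b))\in\ker L$. The map $b\mapsto a(b)=b-\frac12L^{-1}q(b)+\cdots$ is real analytic, and so is
\begin{equation}\label{e:F}
\cF(b):=\mathrm{CS}(a(b))=\tfrac16(q(b),b)-\tfrac18\cQ(b)+O(|b|^5),\qquad \cQ(b):=(q(b),L^{-1}q(b)).
\end{equation}
By the slice theorem, every instanton near $A$ is gauge equivalent to $A+a(b)$ for some critical point $b$ of $\cF$. This point is unique up to the stabiliser of $A$.

\begin{prop}\label{p:crit}
Let $\cH=\cH_0\oplus\cH_1$, and suppose that $\cF(z,-x)=\cF(z,x)$ and $\cF(z,0)=0$. Let $(z_n,x_n)\to0$ be critical points of $\cF$ with $x_n\ne0$ and $x_n/|x_n|\to x$. Then $q(x)\perp\cH$ and $\cQ(x)=0$.
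\end{prop}

\begin{proof}
Expand $\cF=\cF_2+\cF_4+O(|x|^6)$, where $\cF_d(z,x)$ is homogeneous of degree $d$ in $x$. By \eqref{e:F},
\[
\cF_2(z,x)=\tfrac12(q(x),z)+O(|z|^2|x|^2),\qquad \cF_4(0,x)=-\tfrac18\cQ(x).
\]
Dividing $\partial_z\cF=0$ by $|x_n|^2$ and passing to the limit gives $q(x)\perp\cH_0$. The cubic term vanishes on $\cH_1$, so $q(x)\perp\cH_1$ as well.

By the \L ojasiewicz inequality $|\cF|^\theta\le C|d\cF|$ for analytic functions \cite{Lo}, $\cF$ vanishes at all critical points near $0$. So at $(z_n,x_n)$,
\[
0=x_n\cdot\partial_x\cF-2\cF=2\cF_4(z_n,x_n)+O(|x_n|^6).
\]
Divide by $|x_n|^4$ and pass to the limit.
\end{proof}

We call $x\in\cH_1$ \emph{admissible} if $q(x)\perp\cH$. If $\cQ(x)\neq0$ for all admissible $x\ne0$, the proposition shows that all critical points near $0$ lie in $\cH_0$.

\begin{lemma}\label{l:gauge}
If $La=0$ and $q(a)\perp\cH$, then $\cQ(a+d_A\xi)=\cQ(a)$ for every $\xi$.
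\end{lemma}

\begin{proof}
There is a curve $A+ta+t^2a_2+\cdots$ which solves the instanton equation modulo $t^3$. Along any such curve $\mathrm{CS}=-\frac18t^4\cQ(a)+O(t^5)$. The gauge transformations $\exp(t\xi)$ preserve $\mathrm{CS}$ and replace $a$ by $a+d_A\xi$.
\end{proof}

\section{Instantons on squashed $3$-Sasakian manifolds}\label{s:sq}

From now on $A$ is the canonical connection, with structure group $\G$ unless stated otherwise.

\subsection{Infinitesimal deformations of the canonical connection}

The operator $L$ preserves the three summands of $\fg_2$. Split a $1$-form into vertical and horizontal parts, $b=b^V+b^N$. Then $L=\left(\begin{smallmatrix}L_V&\delta\\ \delta^*&L_N\end{smallmatrix}\right)$, where
\begin{align*}
L_Vb(v)&=\sum_a(\nabla_{i_a}b)(v\times i_a)-3b(v),& \delta b(v)&=\sum_e(\nabla_eb)(ev),\\
L_Nb(n)&=-\sum_a(\nabla_{i_a}b)(ni_a)-3b(n),& \delta^*b(n)&=\sum_a(\nabla_{ni_a}b)(i_a).
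\end{align*}
On basic forms $\delta$ is the operator $d_A^+$ of $B$, up to scale. Put
\[
\Lambda=10s(s+1)+15\ell(\ell+1)-6j(j+1).
\]

\begin{lemma}\label{l:blocks}
\begin{enumerate}
\item[(i)] On vertical forms $\cW=\Delta_h+\Lambda$. The operator $\cW$ also preserves horizontal forms and commutes with $L_N$. For $j=1$ it equals $\Delta_h+\Lambda+\frac{15}2$ on them.
\item[(ii)] $L_N(L_N+7)=\Lambda-\frac{15}2$.
\item[(iii)] On basic forms,
\[
L_V=j(j+1)-k(k+1)-5,\quad L_N=2k(k+1)-2j(j+1)-\tfrac32,\quad \delta\delta^*=\Delta_h-5(L_V+3).
\]
\item[(iv)] For $j=0$ we have $\delta\delta^*\ge30$ on basic vertical forms.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $Q$-curvature contributes $6k(k+1)-6j(j+1)-c$ to $2\hat F$, where $c=12$ on vertical forms and $c=\frac92$ on horizontal forms. The $P$-curvature acts only on horizontal forms with $j\neq1$, and it commutes with $S$, $T$ and right multiplication on $N$. Now use \eqref{e:vert} and \eqref{e:W}.

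(ii) Put $R_ab(n)=b(ni_a)$ and $D=L_N+3=-\sum R_a\nabla_{i_a}$. Since $[v,v']=v\times v'+3(v\times v')^Q$,
\[
D^2+D=-\sum_a\nabla_{i_a}^2-3\sum_aR_a(i_a\cdot).
\]
Expanding the Casimir operator of the tensor product gives $\sum R_a(i_a\cdot)=2j(j+1)-2k(k+1)-\frac32$. Now use \eqref{e:vert} and $L_N(L_N+7)=D^2+D-12$.

(iii) The first two formulae follow from $\nabla_v=v\cdot$ and the same Casimir expansion. By \eqref{e:basic}, $\delta\delta^*b(v)=\Delta_hb(v)+5\sum_a((v\times i_a)\cdot b)(i_a)$, which is the third.

(iv) Here $\delta\delta^*=\Delta_h+20$. Pointwise $|\delta^*b|^2\le3\sum_e|\nabla_eb|^2$, so $\Delta_h+20\le3\Delta_h$, and $\Delta_h\geq10$.
\end{proof}

For a vector field $\omega$ on $B$ define a $\p$-valued form $a_\omega$ by
\[
a_\omega^V(v)=-\pi(v\otimes\omega),\qquad a_\omega^N=\tfrac15\delta^*a_\omega^V.
\]
The two parts have $k=\frac12$ and $k=1$, so $L_V=-2$ and $L_N=-5$ on them. Thus $La_\omega=\frac15(\Delta_h-15)a_\omega^V$. For a basic section $\xi$ of $\p$, both $(d_A\xi)^V$ and $\delta(d_A\xi)^N$ have $k=\frac32$ by \eqref{e:basic}, so $a_\omega$ is coclosed. If $\nabla_n\omega=\alpha n+\frac52\sum U_ani_a$ with $\alpha,U_a\in\HH$, then \eqref{e:pi} gives
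\begin{equation}\label{e:aN}
a_\omega(n)=\sum_a\pi(i_a\otimes U_an).
\end{equation}

\begin{thm}\label{t:linear}
On a squashed $3$-Sasakian manifold, $\cH=\cH_0\oplus\cH_1$. Here $\cH_0$ is the pullback of the space of infinitesimal anti-self-dual deformations of the Levi-Civita connection on $\Lambda^2_-B$, and $\cH_1$ consists of $\p$-valued forms, with
\[
\cH_1\cong\mathfrak{iso}(B)\oplus\{f\in C^\infty(B):\Delta f=30f\}\oplus\big(\fsp(1)\otimes\R^{1+b_2(B)}\big).
\]
The first two summands consist of the forms $a_\omega$ with $\omega=w+\nabla f$ and $w$ Killing. The third is spanned by the horizontal forms $n\mapsto\pi(y\otimes\Psi n)$, where $y\in\mathcal Y$ and $\Psi$ is a harmonic section of $\R\oplus\Lambda^2_-B$, viewed as a quaternion.
\end{thm}

\begin{proof}
As in Waldron's argument on the round sphere \cite{W}, we begin with the vertical part. Let $b\in\cH$ take values in one summand of $\fg_2$. Each non-zero component of $b^V$ satisfies $(\Delta_h+\Lambda)b^V=0$, so $\Lambda\le0$. Moreover $k$ occurs in both $s\otimes\ell$ and $1\otimes j$.

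For $j=0$ this is impossible. For $j=1$ it forces $s=\ell=k=0$, and gives a function on $B$ with eigenvalue $12<20$. So $b^V=0$ in both cases. For $j=\frac32$ it forces $k=\frac12$, so that $b^V(v)=-\pi(v\otimes\omega)$, and the possible components of $\omega$ are
\[
(s,\ell)=(\tfrac12,0),\ \ \Delta_h=15,\qquad\qquad (s,\ell)=(0,\tfrac12),\ \ \Delta_h=\tfrac{45}4.
\]

We exclude the second. It gives an $S$-invariant, $P$-equivariant function $\mathcal P\to\HH$, that is, a negative spinor on $B$. The Dirac operator satisfies $\mathcal D^2=\Delta_h+15$. Applying $\mathcal D$ gives a $P$-invariant function $\chi\ne0$ with $s=\frac12$ and $\Delta_h\chi=\frac{45}4\chi$. In the commutator of $\Delta_h+10s(s+1)$ with $\nabla_n$, computed from \eqref{e:str}, the $S$-terms cancel. The $P$-terms act on $\chi$ as $-\frac52(\tr\rho)\nabla_n$. Hence
\[
\big(\Delta_h+10s(s+1)+\tfrac{15}2\big)\nabla\chi=\tfrac{75}4\nabla\chi .
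\]
Since $20+\frac{15}2>\frac{75}4$, the $s=1$ component of $\nabla\chi$ vanishes. So $\chi$ is a twistor spinor, and $\|\mathcal D\chi\|^2=4\|\nabla\chi\|^2$. This says $\frac{105}4=45$, a contradiction.

Thus $\omega$ is a $1$-form on $B$ with Hodge eigenvalue $30$. By Bochner's formula its coclosed part is Killing. Conversely $a_\omega\in\cH$ for every such $\omega$. After subtracting $a_\omega$ we may assume that $b$ is horizontal.

Now $L_Nb=0$, so $\Lambda=\frac{15}2$ by Lemma \ref{l:blocks}(ii). The only solutions are $(j,s,\ell)=(0,\frac12,0)$ and $(\frac32,0,1)$. In the first case $b$ is basic and the equations are $d_A^+b=d_A^*b=0$, which gives $\cH_0$.

In the second case $b(n)=\sum_r\pi(y_r\otimes\Psi_rn)$, where $y_r$ is a basis of $\mathcal Y$ and the $\Psi_r$ are basic. Every such form satisfies $L_Nb=0$, by \eqref{e:pi} and \eqref{e:y}. With $\zeta_r=\sum_e(\nabla_e\Psi_r)e$ we have
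\[
\delta b(v)=\sum_r\pi(y_r\otimes\zeta_rv),\qquad d_A^*b=-\sum_r\pi(y_r\otimes\zeta_r).
\]
The group $\Sp(1)$ fixes the $\zeta_r$ and acts absolutely irreducibly on $\mathcal Y$. So these expressions vanish exactly when every $\zeta_r$ does. This means that $\re\Psi_r$ is constant and $\im\Psi_r$ is a harmonic anti-self-dual form. Finally $b_2^+(B)=0$, because $W^+=0$ and the scalar curvature is positive.
\end{proof}

For a Killing field $x=u+w+y$ as in \eqref{e:y} and \eqref{e:kill}, the $\p$-component of $z\mapsto x\wedge z$ lies in $\cH_1$, by \eqref{e:aN}. We call it a \emph{Killing deformation}. This is the construction of \cite{CH,S}, applied to the parallel projection onto $\p$.

\subsection{The quartic form}

We treat two situations together. Let $w,w'$ be Killing fields of $B$ with associated fields $u,u'$, and let $y,y'\in\mathcal Y$. Either $w'=y'=0$, or $B=\CP^2$ and left multiplication by $i$ on $N$ is its parallel complex structure. Put $\omega=w+iw'$, $U=u+y$ and $U'=u'+y'$, and consider the element $a$ of $\cH_1$ given by
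\begin{equation}\label{e:a}
a(v)=-\pi(v\otimes\omega),\qquad a(n)=\pi(U\otimes n+U'\otimes in).
\end{equation}
Since $[\p,\p]\subset\fsp(1)_P\oplus\fsp(1)_Q$, the form $q(a)$ is determined by the $\im\HH$-valued forms $J,K$ defined by
\[
\la J(z),\alpha\ra+\la K(z),\beta\ra=\sum_i\la(\alpha,\beta)\,a(e_i),a(z\times e_i)\ra .
\]
The Killing form of $\fg_2$ weights the two factors in the ratio $1:3$. So, up to a positive constant which we drop,
\begin{equation}\label{e:Q}
\cQ(a)=(J,L^{-1}J)+\tfrac13(K,L^{-1}K).
\end{equation}

\begin{lemma}\label{l:JK}
We have
\begin{align*}
J(v)&=-2\omega v\bar\omega+8\la U\times U',v\ra i,\qquad J(n)=8\im\big((nU+inU')\bar\omega\big),\\
K(v)&=\big(10|\omega|^2-16|U|^2-16|U'|^2\big)v+8\la U,v\ra U+8\la U',v\ra U',\\
K(n)&=20\,U\times(\omega\times n)+20\,U'\times(\omega\times in).
\end{align*}
\end{lemma}

\begin{proof}
The pair $(\alpha,\beta)$ sends $u\otimes w$ to $2(\beta\times u)\otimes w+u\otimes(\alpha w-w\beta)$. We use \eqref{e:kappa} and
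\[
\sum_a\kappa(i_a,v\times i_a)=2v,\quad \sum_a\kappa(i_a,U)i_a=4U,\quad \sum_a\kappa(\beta\times i_a,U)i_a=3U\times\beta-2\la\beta,U\ra.
\]
For $z=v$, the vertical $e_i$ contribute $2\la\alpha\omega v,\omega\ra+10|\omega|^2\la\beta,v\ra$. The horizontal $e_i$ contribute $8\la(\beta\times U)\times U-|U|^2\beta,v\ra$, the same term for $U'$, and the cross term $8\la\alpha,i\ra\la U\times U',v\ra$.

For $z=n$, the vertical and horizontal $e_i$ contribute equally. The terms containing $U$ add up to $-8\la\alpha\omega U,n\ra-20\la\omega(U\times\beta),n\ra$. Those containing $U'$ are obtained by replacing $(U,n)$ with $(U',in)$.
\end{proof}

Write $J=J_0+J_1+J_2$ and $K=K_0+K_1+K_2$ according to the degree in $(y,y')$. Each term is coclosed. Let $I$ be the vertical form $I(v)=v$, and put
\[
f=|u|^2+|u'|^2,\quad \Gamma=u\otimes u+u'\otimes u'-\tfrac13fI,\quad m=u\times u',\quad \mu=\omega\times i\omega,\quad Y=|y|^2+|y'|^2.
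\]

\begin{lemma}\label{l:Q}
We have $\int|\omega|^2=\frac{10}3\int f$ and $\cQ(a)=\cQ_0+\cQ_2+\cQ_4$, where $\cQ_d$ has degree $d$ in $(y,y')$ and
\begin{align*}
\cQ_0&=(J_0,L^{-1}J_0)-\tfrac{400}3(\mu,m)-\tfrac{1944}{17}\|\Gamma\|^2+1600\big(f,(\Delta-12)^{-1}f\big),\\
\cQ_2&=(J_1,L^{-1}J_1)+\Big(\tfrac{1600}9\int f-\tfrac{440}9\|u\|^2\Big)Y\qquad\text{if }y'=0,\\
\cQ_4&=-\tfrac{512}9Y^2+\tfrac{128}9|y\times y'|^2.
\end{align*}
\end{lemma}

\begin{proof}
\emph{Degree $0$.} Put $b(n)=-10(\la\omega,n\ra u+\la\omega,in\ra u')$. On basic $\fsp(1)_Q$-valued forms $L_Nb(n)=-2\sum i_a\times b(ni_a)$, so $L_Nb=K_0^N$. By \eqref{e:kill},
\[
\delta b=10|\omega|^2I-100(u\otimes u+u'\otimes u').
\]
Integrating the trace gives the first assertion. Also $\tilde K:=K_0-Lb=108\Gamma+20fI$ is vertical and coclosed, and
\[
(K_0,L^{-1}K_0)=(K_0^N,b)+(\tilde K,L^{-1}\tilde K),\qquad \la K_0^N,b\ra=-400\la\mu,m\ra .
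\]
On $fI$ we have $\cW=\Delta-12$ and $L_V+7=4$. Since $\sum_e\nabla_eu\otimes\nabla_eu=|w|^2I$, we have $\Delta_h\Gamma=20\Gamma$. So $\cW=68$ and $L_V+7=-2$ on $\Gamma$. Now \eqref{e:inv} and \eqref{e:Q} give $\cQ_0$.

\emph{Degree $4$.} We have $K_2=8\Gamma_Y-\frac{40}3YI$, where $\Gamma_Y$ is the trace-free part of $y\otimes y+y'\otimes y'$. By \eqref{e:y},
\[
LI=-3I,\qquad L\Gamma_Y=6\Gamma_Y,\qquad LJ_2=3J_2 .
\]
Together with $|\Gamma_Y|^2=\frac23Y^2-2|y\times y'|^2$ and $|J_2|^2=64|y\times y'|^2$, this gives $\cQ_4$.

\emph{Cross terms.} Comparing the spins $s$ and $\ell$, the only non-zero pairing between terms of different degrees is
\[
2(K_0,L^{-1}K_2)=\tfrac{80}9Y\int\big(30|\omega|^2-40f\big)=\tfrac{1600}3Y\int f.
\]

\emph{Degree $2$.} Let $y'=0$, and put
\begin{gather*}
T_1(v)=\la y,v\ra u,\qquad T_2(v)=\la u,v\ra y,\qquad T_3=\la u,y\ra I,\\
b_1(n)=\la\omega,n\ra y,\qquad b_2(n)=y\times(\omega\times n).
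\end{gather*}
Then $K_1^V=8(T_1+T_2-4T_3)$ and $K_1^N=20b_2$. Lemma \ref{l:blocks}(i) and \eqref{e:kill} give $\cW K_1=48K_1$. On these forms $\nabla_v$ is the sum of $v\cdot$ and the substitution $y\mapsto-5v\times y$. Therefore
\begin{gather*}
(L_V+7)T_1=10T_1-2T_2+2T_3,\qquad (L_V+7)T_2=3T_1-3T_3,\\
(L_V+7)T_3=5T_1-5T_2+4T_3,\qquad (L_N+7)b_2=6b_1\perp b_2.
\end{gather*}
By \eqref{e:kill}, $\delta b_2$ is $10(T_3-T_1)$ plus a skew endomorphism of $V$. Averaging over $\Sp(1)$ gives $t:=\int\la u,y\ra^2=\frac13\|u\|^2Y$. So the symmetric form $K_1^V$ is orthogonal to $T_1$ and $T_2$, and $(K_1^V,T_3)=-80t$. Hence
\[
(K_1,L^{-1}K_1)=\tfrac1{48}(-136+400)(-80t)=-440t.\qedhere
\]
\end{proof}

We also record that $J_1^N(n)=8\im(ny\bar\omega)$ when $y'=0$. Since $\sum_a\nabla_{i_a}(\omega y)\,i_a=-7\omega y$,
\begin{equation}\label{e:J1}
L_NJ_1^N=-10J_1^N.
\end{equation}

\begin{prop}\label{p:killing}
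If $a\ne0$ is an admissible Killing deformation, then $\cQ(a)<0$.
\end{prop}

\begin{proof}
Here $w'=y'=0$. Put $\bar f=\int f=\frac3{10}\|w\|^2$. By \eqref{e:kill}, $\nabla f=2wu$ and $\Delta f=20f-6|w|^2$. Comparing the two resulting expressions for $(f,\Delta f)$ gives
\[
\int f|w|^2=2\|f\|^2,\qquad (f,\Delta f)=8\|f\|^2.
\]
The Lichnerowicz estimate then gives $\|f\|^2\le\frac53\bar f^2$.

We first bound $(J_0,L^{-1}J_0)$. Since $a$ is admissible, $J_0=L(\Phi+b)$ for basic forms $\Phi$ (vertical) and $b$ (horizontal). That is, $\delta^*\Phi=J_0^N$ and $\delta b-7\Phi=J_0^V$. Consequently
\[
(J_0,L^{-1}J_0)=2(J_0^V,\Phi)+7\|\Phi\|^2 .
\]
We have $\|J_0^N\|^2=192\int f|w|^2=384\|f\|^2$, so $\|\Phi\|^2\le\frac{64}5\|f\|^2$ by Lemma \ref{l:blocks}(iv).

Put $b'(n)=\im(\alpha n\bar w)$. By \eqref{e:kill},
\[
\delta J_0^N(v)=8wv\bar w+32\la u,v\ra\alpha,\qquad \delta b'(v)=-\tfrac{15}2wv\bar w+10\la u,v\ra\alpha .
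\]
Thus $J_0^V=\delta(\frac15b'-\frac1{16}J_0^N)$. With $\eta=\int\la\alpha w,wu\ra$ we have $(b',J_0^N)=-8\eta$, and so
\[
2(J_0^V,\Phi)=2\big(\tfrac15b'-\tfrac1{16}J_0^N,J_0^N\big)=-\tfrac{16}5\eta-48\|f\|^2.
\]
To bound $\eta$, note that $J_0^N(n)=-4\im(n\overline{\nabla f})$. Hence $|\delta J_0^N|^2$ is $64$ times the squared norm of the trace-free Hessian of $f$. Bochner's formula and $\nabla|w|^2=-2\alpha w-5wu$ give
\[
\|\delta J_0^N\|^2=48\big(\Delta f,(\Delta-20)f\big)=-288\big(\nabla f,\nabla|w|^2\big)=1152\big(\eta+5\|f\|^2\big).
\]
On the other hand $\|\delta\delta^*\Phi\|^2\ge30\|\delta^*\Phi\|^2=11520\|f\|^2$. So $\eta\ge5\|f\|^2$, and
\[
(J_0,L^{-1}J_0)\le\big(-16-48+\tfrac{448}5\big)\|f\|^2=\tfrac{128}5\|f\|^2.
\]

In Lemma \ref{l:Q} we have $m=0$, $|\Gamma|^2=\frac23f^2$ and $(f,(\Delta-12)^{-1}f)\le-\frac1{12}\bar f^2+\frac18(\|f\|^2-\bar f^2)$. Therefore
\[
\cQ_0\le\big(\tfrac{128}5-\tfrac{1296}{17}+200\big)\|f\|^2-\tfrac{1000}3\bar f^2\le150\|f\|^2-\tfrac{1000}3\bar f^2\le-\tfrac{250}3\bar f^2 .
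\]

The form $J_1$ is horizontal. The operator $\cW$ preserves the $(-10)$-eigenspace of $L_N$, and $\cW\ge L_N(L_N+7)=30$ there. By \eqref{e:inv} and \eqref{e:J1}, $(J_1,L^{-1}J_1)=-3(J_1,\cW^{-1}J_1)\le0$. Altogether
\[
9\cQ(a)\le-750\bar f^2+1160\bar fY-512Y^2 .
\]
The right side is negative definite, because $1160^2<4\cdot750\cdot512$.
\end{proof}

\subsection{Integrability}

A connection $A+b$ is a \emph{lifted instanton} if $b$ is the pullback of an $\fsp(1)_P$-valued $1$-form on $B$ which deforms the Levi-Civita connection of $\Lambda^2_-B$ to an anti-self-dual connection.

\begin{thm}\label{t:sq}
Let $M$ be a squashed $3$-Sasakian manifold.
\begin{enumerate}
\item[(i)] Every element of $\cH_0$ is tangent to a curve of lifted instantons.
\item[(ii)] An element of $\cH$ whose $\cH_1$-component is a non-zero Killing deformation is not integrable.
\item[(iii)] If $b_2(B)=0$ and $30$ is not an eigenvalue of $\Delta$ on functions, then every instanton near $A$ is gauge equivalent to a lifted instanton.
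\end{enumerate}
\end{thm}

\begin{proof}
For a basic horizontal $\fsp(1)_P$-valued form $b$, the instanton equation reduces to the anti-self-duality equation $\delta b+\frac12q(b)=0$. Since $\delta\delta^*$ is invertible, this has a small solution $b=z+\delta^*\Phi$ for each small $z\in\cH_0$, as in \cite{AHS}. By uniqueness $b=a(z)$. This proves (i). It also shows $\cF(z,0)=0$, since $Lb$ and $q(b)$ are vertical.

The element $-1\in\Sp(1)_P$ is a parallel gauge transformation which acts as $1$ on $\cH_0$ and as $-1$ on $\cH_1$. So Proposition \ref{p:crit} applies. Together with Proposition \ref{p:killing} it gives (ii). Under the hypothesis of (iii), every element of $\cH_1$ is a Killing deformation by Theorem \ref{t:linear}, so all small critical points lie in $\cH_0$.
\end{proof}

\section{Instantons on homogeneous nearly $\G$ manifolds}\label{s:hom}

We use the main theorem of \cite[\S4]{S}, which gives $\cH$ as a $G$-module:
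\begin{equation}\label{e:table}
\begin{array}{l|c|c}
G/H&\text{group }H&\text{group }\G\\\hline
\mathrm{Spin}(7)/\G&0&0\\
\SO(5)/\SO(3)&0&\fso(5)\\
(\Sp(2)\times\Sp(1))/(\Sp(1)\times\Sp(1))&\R^5&\R^5\oplus\fsp(2)\oplus\fsp(1)\\
(\SU(3)\times\SU(2))/(\SU(2)\times\mathrm U(1))&0&4\,\fsu(3)\oplus2\,\fsu(2)
\end{array}
\end{equation}
Write $\fg=\h\oplus\m$. In our scaling the metric is $-\frac1{30}$ times the Killing form, and $[x,y]_\m=x\times y$. Let $C_W$ and $C_E$ be the Casimir eigenvalues of an irreducible $G$-module $W$ and an irreducible $H$-module $E$. Thus $C_W=30$ on the simple factors of $\fg$, and $C_E=12$ on $\m$. Formula \eqref{e:W} becomes
\begin{equation}\label{e:cas}
\cW=C_W-C_E
\end{equation}
on the $E$-valued $1$-forms of type $W$ \cite[\S4.2]{S}.

\subsection{The squashed sphere}

Here $B=S^4$, so $b_2(B)=0$, and the spectrum of $\Delta$ begins $0,20,50$. Theorem \ref{t:sq}(iii) applies, with $\cH_0=\R^5$.

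\subsection{The Aloff--Wallach space}

Here $B=\CP^2$. Its eigenfunctions with eigenvalue $30$ are the Killing potentials, and its harmonic $2$-forms are parallel. By Theorem \ref{t:linear}, every element of $\cH_1\cong2\fg$ has the form \eqref{e:a}. By \eqref{e:table}, $\cH_0\cong2\,\fsu(3)$.

The field $\omega=w+iw'$ is holomorphic. Represent a point by a unit vector $z\in\C^3$, and identify the tangent space isometrically with $z^\perp$. Then $\omega=\omega_X:=\sqrt2(Xz)^\perp$ for some $X\in\mathfrak{sl}(3,\C)$. Our metric is $\frac25$ times the Fubini--Study metric of holomorphic curvature $4$, so
\[
\nabla\omega=\sqrt5\,(X_z-z^*Xz),
\]
where $X_z$ is the compression of $X$ to $z^\perp$. The trace-free part of this complex-linear map is $Rn=\frac52(nu+inu')$. Taking complex traces,
\begin{equation}\label{e:R}
\tr R^*R=\tfrac{25}2f,\qquad |\tr R^2|^2=\tfrac{625}4\big(f^2-4|m|^2\big),\qquad |R^*\omega|^2-|R\omega|^2=25\la\mu,m\ra .
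\end{equation}
The last identity follows from $[R,R^*]n=-25\,inm$.

\begin{lemma}
If $a$ is admissible, then $X^2=0$.
\end{lemma}

\begin{proof}
Let $\varepsilon(p,q)$ be the component of $p\bar q\in\HH$ orthogonal to $\C$. It is skew and complex bilinear. For a holomorphic field $\zeta$, the form $b_\zeta(n)=\varepsilon(n,\zeta)$ satisfies $\delta b_\zeta=d_A^*b_\zeta=0$, because the terms for $e$ and $ie$ cancel. By dimension these forms make up $\cH_0\cong\C^8$.

Since $J_0(n)=\frac{16}5\im(Rn\,\bar\omega)$ and $R$ is trace-free, $\la J_0,b_\zeta\ra=-\frac{32}5\la R\omega,\zeta\ra$. Now $R\omega=\sqrt5\big(\omega_{X^2}-\frac12(z^*Xz)\omega_X\big)$. Integration over the unit sphere gives
\[
(R\omega,\omega_Z)=\sqrt5\big(\tfrac12-\tfrac1{20}\big)\re\tr(Z^*X^2)\qquad\text{for all }Z\in\mathfrak{sl}(3,\C).
\]
So $X^2$ is scalar. Since $X$ is trace-free of odd size, $X^2=0$.
\end{proof}

\begin{prop}\label{p:AW}
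On the Aloff--Wallach space, $\cQ(a)<0$ for every admissible $a\neq0$ in $\cH_1$.
\end{prop}

\begin{proof}
Since $|y\times y'|\le\frac12Y$, Lemma \ref{l:Q} gives $\cQ_4\le-\frac{160}3Y^2$. This settles the case $X=0$. Otherwise we may scale and conjugate so that $X$ is the matrix unit $E_{13}$. Put $p_r=|z_r|^2$. From \eqref{e:R},
\begin{gather*}
|\omega|^2=2p_3(p_2+p_3),\qquad f=\tfrac15(2p_2+p_1p_3),\qquad |m|^2=\tfrac1{25}p_2(p_2+p_1p_3),\\
\la\mu,m\ra=\tfrac15p_2|\omega|^2,\qquad |R\omega|^2=\tfrac54p_1p_3|\omega|^2.
\end{gather*}
The formula $\int p_1^ap_2^bp_3^c=2\,a!\,b!\,c!/(a+b+c+2)!$ gives
\[
\int f=\tfrac3{20},\quad \int\big(f-\tfrac3{20}\big)^2=\tfrac{131}{18000},\quad (\mu,m)=\tfrac2{75},\quad \|m\|^2=\tfrac{11}{1500},\quad \int|\omega|^4=\tfrac49 .
\]
By Lemma \ref{l:JK},
\begin{align*}
\|J_0^V\|^2&=\int\big(12|\omega|^4-32\la\mu,m\ra+64|m|^2\big)=\tfrac{1856}{375},\\
\|J_0^N\|^2&=\tfrac{256}{25}\int\big(25f|\omega|^2-|R^*\omega|^2\big)=\tfrac{128}{15}.
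\end{align*}
The types of $J_0$ occur in $\fsu(3)\otimes\fsu(3)$, and there is no invariant $\fsp(1)_P$-valued $1$-form. So $C_W\in\{30,60,80\}$, while $C_E=0$ on $\R i$ and $C_E=30$ on its complement. By \eqref{e:cas}, every positive eigenvalue of $L$ occurring in $J_0$ is at least $3$. Hence $(J_0,L^{-1}J_0)\le\frac13\|J_0\|^2$. The first positive eigenvalue of $\Delta$ is $30$, so Lemma \ref{l:Q} gives
\[
3\cQ_0\le\tfrac{5056}{375}-\tfrac{32}3-9+\tfrac{262}{135}<-\tfrac{21}5 .
\]

The quadratic form $\cQ_2$ in $(y,y')$ is $\Sp(1)$-invariant. The parallel gauge transformation $e^{i\theta}\in\Sp(1)_P$ multiplies both $X$ and $y+iy'$ by $e^{i\theta}$, and a diagonal element of $\SU(3)$ undoes its effect on $X$. So $\cQ_2$ is a multiple of $Y$, and we may take $y'=0$. The same symmetry gives $\|u\|^2=\|u'\|^2=\frac3{40}$.

Now $J_1^V(v)=8\la y\times u',v\ra i$. From \eqref{e:y} and \eqref{e:kill},
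\[
\|J_1^V\|^2=\tfrac{16}5Y,\qquad L_VJ_1^V=-2J_1^V,\qquad (J_1^V,\delta J_1^N)=-10\|J_1^V\|^2 .
\]
Each of the three components of $J_1^N$ has squared norm $32Y$. By \eqref{e:cas}, $\cW=60$ on the $i$-component of $J_1$, and $\cW=30$ on the other two. With \eqref{e:inv} and \eqref{e:J1} we obtain
\[
(J_1,L^{-1}J_1)=\Big(\frac{16-64-96}{60}-\frac{192}{30}\Big)Y=-\frac{44}5Y .
\]
Thus $\cQ_2=(-\frac{44}5+\frac{80}3-\frac{11}3)Y=\frac{71}5Y$, and
\[
\cQ(a)\le-\tfrac75+\tfrac{71}5Y-\tfrac{160}3Y^2 .
\]
This polynomial has negative discriminant.
\end{proof}

\subsection{The Berger space}

Write $[k]$ for the $\SO(3)$-module of spin $k$, whose Casimir eigenvalue is $k(k+1)$. Then $\m=[3]$ and $\fg_2=[1]\oplus[5]$, with $\h=[1]$. We give $\fg_2$ the metric $-\frac1{28}\tr$, which extends that of $\h$. For an orthonormal basis $\gamma$ of $\fg_2$, the projection of $\Lambda^2\m$ onto $\fg_2$ gives
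\begin{equation}\label{e:g2}
\sum_\gamma\la\gamma x,x'\ra\la\gamma y,y'\ra=14\big(\la x,y\ra\la x',y'\ra-\la x,y'\ra\la x',y\ra-\tfrac13\la x\times x',y\times y'\ra\big).
\end{equation}
Every element of $\cH\cong\fso(5)$ is conjugate to its negative. So $\cF$ is even, Proposition \ref{p:crit} applies with $\cH_0=0$, and every element is admissible.

\begin{prop}\label{p:Berger}
On the Berger space, $\cQ<0$ on $\cH\setminus\{0\}$.
\end{prop}

\begin{proof}
\emph{Step 1: the quadratic term.} For $X\in\fg$ write $\mathrm{Ad}(g^{-1})X=x+\Omega\in\m\oplus\h$. Then $\nabla x=\Theta:=(x\times)+\Omega$ and $\nabla_z\Omega=-[z,x]_\h$. We describe a $\fg_2$-valued form $b$ by its vector components $b^\gamma=\la b,\gamma\ra$.

Let $a^\gamma=\gamma x$. Then $(\curl a)^\gamma=c(\gamma\Theta)=3\gamma x$, so $La=0$. The $[1]$-part of $a$ is $d_A\Omega$. The $[5]$-part is coclosed, because $\fg$ does not contain $[5]$, and these parts make up $\cH$. By Lemma \ref{l:gauge} it suffices to compute $\cQ(a)$.

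Define $\iota\colon S^2_0\m\to\m\otimes\fg_2$ by $\iota(y\otimes y)^\gamma=y\times\gamma y$, where symmetric tensors are taken modulo the identity. As $\G$-modules, $S^2\m=1+27$ and $\m\otimes\fg_2=7+27+64$. So $q(a)$ is a multiple of $q:=\iota(x\otimes x)$. The multiple is non-zero, since \eqref{e:g2} gives
\[
\sum_i\la[\gamma,a(e_i)],a(z\times e_i)\ra=14\big(-2-\tfrac23\big)\varphi(x,\gamma x,z).
\]
Applying \eqref{e:cross} to $\Theta$ and to $\gamma\Theta$ gives
\begin{equation}\label{e:Lq}
(L+7)q=-q+p,\qquad p^\gamma=4\Omega\gamma x-2\gamma\Omega x+\tr(\gamma\Omega)x .
\end{equation}

\emph{Step 2: decomposition into $G$-types.} The non-trivial summands of $S^2\fg$ are
\[
W_5=[2],\qquad W_{14}=[2]+[4],\qquad W_{35}=[0]+[2]+[3]+[4]+[6],
\]
with $C_W=20,50,80$. Also $S^2_0\m=[2]+[4]+[6]$. Put $h_1=x\otimes x$, $h_2=(x\times)\Omega+\Omega(x\times)$ and $h_3=\Omega^2$. The Casimir operator of $S^2\fg$ is
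\[
C(X\otimes X)=60\,X\otimes X-2\sum_\xi[\xi,X]\otimes[\xi,X],
\]
summed over an orthonormal basis of $\fg$. On the spin $k$ components of $S^2_0\m$ this gives
\[
Ch_1=\big(38+k(k+1)\big)h_1+2h_2+2h_3 .
\]
It also shows that $Ch_3-62h_3$ depends only on $x\otimes x$.

On the multiplicity space of $[k]$ in $S^2\fg=S^2\m\oplus(\m\otimes\h)\oplus S^2\h$, the operator $C$ is a symmetric matrix. For $k=4$ it has size $2$, eigenvalues $50,80$, and $C_{11}=58$. Hence $C_{22}=72$ and $C_{12}^2=176$. For $k=2$ it has eigenvalues $20,50,80$, with $C_{11}=44$, $C_{33}=62$ and $C_{23}=0$. Hence $C_{22}=44$, $C_{12}^2=288$ and $C_{13}^2=504$.

On the copy of $[k]$ in $W$, the map $h_1$ multiplies squared norms by a number $\theta$, and $h_2=rh_1$. Here $\theta$ is the square of the first entry of the unit eigenvector, and $r=C_{12}^2/\big(2(C_W-C_{22})\big)$:
\[
\begin{array}{c|cccccc}
(\dim W,k)&(5,2)&(14,2)&(35,2)&(14,4)&(35,4)&(35,6)\\\hline
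\theta&14/25&2/25&9/25&11/15&4/15&1\\
r&-6&24&4&-4&11&0
\end{array}
\]

\emph{Step 3: pointwise constants.} For $h\in[k]\subset S_0^2\m$ and $E\subset\fg_2$, define $\nu$ and $\lambda$ by
\[
|\iota(h)_E|^2=\nu|h|^2,\qquad \la p_E,\iota(h)\ra=\lambda\la h_2,h\ra .
\]
First take $E=\fg_2$ and $h=y\otimes y$. Put $t=\la x\times y,\Omega y\ra=-\frac12\la h_2,h\ra$. By \eqref{e:g2}, $|\iota(h)|^2=56|y|^4$, and the three terms of $p$ pair with $\iota(h)$ to give $\frac{224}3t$, $0$ and $-28t$. So $\nu=\frac{196}3$ and $\lambda=-\frac{70}3$.

Next take $E=\h$. We have $\la x\otimes\Omega,\iota(h)\ra=-\frac12\la h_2,h\ra$. Since $x\otimes\Omega$ occurs twice in $X\otimes X$, this gives $C_{12}^2=8\nu$. Write $\Omega\gamma x=\gamma\Omega x+[\Omega,\gamma]x$. The term $\gamma\Omega x$ has spin $3$, and the term $[\Omega,\gamma]x$ is $\frac12(14-k(k+1))\,x\otimes\Omega$ in spin $k$. So $p_\h=-2k(k+1)\,x\otimes\Omega$ for $k=2,4$, and $\lambda=k(k+1)$. The values for $E=[5]$ follow by subtraction:
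\[
\begin{array}{c|ccc}
(\nu,\lambda)&k=2&k=4&k=6\\\hline
E=[1]&(36,\,6)&(22,\,20)&(0,\,0)\\
E=[5]&(88/3,\,-88/3)&(130/3,\,-130/3)&(196/3,\,0)
\end{array}
\]

\emph{Step 4: summation.} By \eqref{e:inv}, \eqref{e:cas}, \eqref{e:Lq} and Schur orthogonality,
\[
(q,L^{-1}q)=\sum_Wt_W\,|(X\otimes X)_W|^2,\qquad t_W=\frac1{\dim W}\sum_{E,k}\frac{(2k+1)\,\theta\,(\lambda r-\nu)}{C_W-C_E}.
\]
With $C_{[1]}=2$ and $C_{[5]}=30$, the tables give
\[
t_5=-\tfrac{56}{25}-\tfrac{616}{75},\qquad t_{14}=-\tfrac{15}{16}+\tfrac{121}{60},\qquad t_{35}=\tfrac{54}{325}-\tfrac{506}{375}.
\]
A unit vector $X\in\fso(5)=\Lambda^2\R^5$ is conjugate to $c_1e_{12}+c_2e_{34}$ with $c_1^2+c_2^2=1$. Put $d=c_1^2c_2^2$. The components of $X\otimes X$ in $W_5,W_{14},W_{35}$ are its $4$-form, trace-free Ricci and Weyl parts. Their squared norms are $\frac23d$, $\frac25-\frac43d$ and $\frac12+\frac23d$. Therefore
\[
(q,L^{-1}q)=-\frac{2079}{13000}-\frac{179333}{19500}\,d<0.\qedhere
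\]
\end{proof}

\subsection{The local moduli spaces}

\begin{thm}\label{t:main}
On the four normal homogeneous nearly $\G$ manifolds, the canonical connection has a neighbourhood in the moduli space of $\G$-instantons which is homeomorphic to the following space.
\[
\begin{array}{l|c|c}
G/H&\text{group }H&\text{group }\G\text{ or }\SO(7)\\\hline
\mathrm{Spin}(7)/\G&\text{point}&\text{point}\\
\SO(5)/\SO(3)&\text{point}&\text{point}\\
(\Sp(2)\times\Sp(1))/(\Sp(1)\times\Sp(1))&\R^5&\R^5\\
(\SU(3)\times\SU(2))/(\SU(2)\times\mathrm U(1))&\text{point}&\C^8/\mathrm U(1)
\end{array}
\]
In the last two rows all nearby instantons are lifted from $S^4$ and $\CP^2$, up to gauge. The integrable elements of \eqref{e:table} are exactly those of the subspaces $0$, $0$, $\R^5$ and $\cH_0\cong2\,\fsu(3)$.
\end{thm}

\begin{proof}
Take structure group $\G$. On the round sphere $\cH=0$. On the other spaces, Proposition \ref{p:crit} together with Propositions \ref{p:Berger}, \ref{p:killing} and \ref{p:AW} shows that all small critical points of $\cF$ lie in $\cH_0$. Every small element of $\cH_0$ gives a lifted instanton, by the proof of Theorem \ref{t:sq}. So the moduli space is locally the quotient of $\cH_0$ by the centraliser of the holonomy group. On the squashed sphere the centraliser is $\{\pm1\}\subset\Sp(1)_P$, which acts trivially. On the Aloff--Wallach space it is the circle $e^{i\theta}\in\Sp(1)_P$, which multiplies $b_\zeta$ by $e^{2i\theta}$. The quotient is then the cone over $\CP^7$.

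For structure group $H$ the result follows from \eqref{e:table} and the same construction of lifted instantons.

Finally, $\fso(7)=\fg_2\oplus\m$. By \eqref{e:cas}, an $\m$-valued deformation requires $C_W=12$. The smallest positive Casimir eigenvalues of $\mathfrak{spin}(7)$, $\fsp(2)$ and $\fsu(3)$ are $\frac{63}4$, $\frac{25}2$ and $\frac{40}3$, and those of $\fsp(1)$ are $\frac{45}4,30,\dots$. So $12$ does not occur, and $\cH$ is unchanged. By uniqueness the map $b\mapsto a(b)$ is also unchanged. In the last two rows the centralisers in $\SO(7)$ and in $\G$ agree, so the quotients agree.
\end{proof}

\begin{thebibliography}{BGMR}
\bibitem[AHS]{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London A 362 (1978), 425--461.
\bibitem[BO]{BO} G. Ball and G. Oliveira, \emph{Gauge theory on Aloff--Wallach spaces}, arXiv:1610.04557.
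\bibitem[BG]{BG} C. P. Boyer and K. Galicki, \emph{Sasakian Geometry}, Oxford University Press, 2008.
\bibitem[BGMR]{BGMR} C. P. Boyer, K. Galicki, B. M. Mann and E. G. Rees, \emph{Compact $3$-Sasakian $7$-manifolds with arbitrary second Betti number}, Invent. Math. 131 (1998), 321--344.
\bibitem[CH]{CH} B. Charbonneau and D. Harland, \emph{Deformations of nearly K\"ahler instantons}, Comm. Math. Phys. 348 (2016), 959--990.
\bibitem[FKMS]{FKMS} T. Friedrich, I. Kath, A. Moroianu and U. Semmelmann, \emph{On nearly parallel $\G$-structures}, J. Geom. Phys. 23 (1997), 259--286.
\bibitem[GS]{GS} K. Galicki and S. Salamon, \emph{Betti numbers of $3$-Sasakian manifolds}, Geom. Dedicata 63 (1996), 45--68.
\bibitem[Gh]{Gh} T. Ghosh, \emph{Deformations of Clarke--Oliveira's instantons on Bryant--Salamon $\mathrm{Spin}(7)$-manifold}, arXiv:2504.08723.
\bibitem[HN]{HN} D. Harland and C. N\"olle, \emph{Instantons and Killing spinors}, arXiv:1109.3552.
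\bibitem[Lo]{Lo} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES notes, 1965.
\bibitem[S]{S} R. Singhal, \emph{Deformations of $\G$-instantons on nearly $\G$ manifolds}, arXiv:2101.02151.
\bibitem[W]{W} A. Waldron, \emph{$\G$-instantons on the $7$-sphere}, arXiv:2002.02386.
\end{thebibliography}
\end{document}
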